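# Optimal limits on the entanglement of spins extracted from fermionic states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for any $n$, which spin states can be obtained by extracting $n$ electrons from a fermionic singlet, given a number $\kappa$ that measures the overlap of the extraction modes with the doubly occupied orbitals. They are exactly the rotationally invariant states that have undergone a local depolarization fixed by $\kappa$. At least $\min\{n,\lfloor 3n/(2\kappa-1)\rfloor\}$ spins are then unentangled, and for large even $n$ this number is optimal to within two. For single Slater determinants we find the exact distillability threshold, $\kappa=3+2\sqrt2$, exhibit bound entanglement, and show that the threshold for genuine $n$-partite entanglement grows linearly with even $n$. The Fermi gas yields genuine $n$-partite entanglement for every $n$, and no entanglement beyond a distance that does not depend on $n$.

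## I. Introduction

Entanglement theory is formulated for subsystems that can be told apart [1], and its application to identical particles requires a choice of labels [2]. For electrons, one option is to extract a particle from each of $n$ orbitals. The orbitals then label $n$ spins, whose state is an $n$-body reduced density matrix ($n$BRDM).

Two spins extracted from a Fermi gas are entangled at short distances [3,4]. It was argued that the entanglement of larger groups reduces to that of pairs [5], but Vértesi found genuine multipartite entanglement (GME) for $n=3$ [6]. Troiani *et al.* obtained GME from Slater determinants, Hubbard rings and molecules, with calculations up to $n=10$ [7]. Troiani, Secchi and Pittalis then derived the block structure of the $n$BRDMs of closed-shell states, with explicit expressions up to $n=4$ [8]. They identified double occupations and rotational invariance as the factors that limit entanglement, and used spin-squeezing inequalities to detect it. Mixed states extracted from rings of up to eight sites have since been studied numerically [9]. These works leave open how strong the two limitations are for general $n$.

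Here we answer this question in terms of one parameter, the contrast $\kappa$. We characterize the extractable states exactly and derive a lower bound on the number of unentangled spins. The separability statement of Ref. [8] concerns individual terms of the $n$BRDM, whereas this bound concerns the whole state. It is attained to within two spins by rotationally invariant states, so that, by this measure, rotational invariance adds almost nothing to the limitation. For Slater determinants and for the Fermi gas, we obtain further thresholds and criteria that hold for arbitrarily large $n$.

Part of the analysis concerns locally depolarized qubits. Filippov, Melnikov and Ziman studied their partial separability by means of entanglement-breaking maps, and gave numerical thresholds for a few qubits [10]. It is also known that a qubit channel destroys all entanglement among arbitrarily many qubits only if it is entanglement breaking [11]. Our bound is a closed-form law for all $n$ and all noise strengths, and it remains asymptotically optimal under rotational invariance.

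Section II characterizes the extracted states, and Sec. III derives the bound and its optimality. Sections IV and V treat Slater determinants and the Fermi gas. Section VI concludes, and Appendices A–C contain the longer calculations.

## II. From fermionic states to depolarized spin states

Let $|\Psi\rangle$ be an $N$-electron state, and let $\hat d_{i,\sigma}$ annihilate an electron in one of $n\ge2$ orthonormal extraction modes $\phi_i$. The $n$BRDM is

$$\Gamma_{\boldsymbol\sigma,\boldsymbol\sigma'}=\langle\Psi|\hat d^\dagger_{n,\sigma_n'}\cdots\hat d^\dagger_{1,\sigma_1'}\hat d_{1,\sigma_1}\cdots\hat d_{n,\sigma_n}|\Psi\rangle, \tag{1}$$

and the extracted state is $\rho=\Gamma/{\rm Tr}\,\Gamma$.

Expand $|\Psi\rangle$ in configurations built from orthonormal orbitals $\varphi_l$. An orbital is *core* if it is doubly occupied in every configuration, *virtual* if it is always empty, and *active* otherwise. Let $Q_-$ project on the core orbitals, and $Q_+$ on the core and active ones. We define

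$$G^\pm_{ij}=\langle\phi_i|Q_\pm|\phi_j\rangle,\qquad \kappa=\frac{\lambda_+}{\lambda_-},\qquad r=\frac{\kappa-1}{\kappa+1}, \tag{2}$$

where $\lambda_+$ is the largest eigenvalue of $G^+$ and $\lambda_-$ is the smallest eigenvalue of $G^-$. We call $\kappa$ the *contrast*, and set $\kappa=\infty$, $r=1$ if $\lambda_-=0$.

The definition applies to any state. It covers in particular the closed-shell states of Ref. [8], which are singlets whose configurations contain no singly occupied orbital. For a closed-shell determinant, $G^+=G^-\equiv G$ is the one-body matrix of the extraction modes, and $\kappa$ is its condition number.

Let $\mathcal D_r(X)=rX+(1-r)\,{\rm Tr}(X)\,\mathbb 1/2$ be the depolarizing channel of one spin.

**Result 1.** *Every state extracted with contrast at most $\kappa$ has the form*

$$\rho=\mathcal D_r^{\otimes n}(\tau), \tag{3}$$

*where $\tau$ is an $n$-spin state. The states extracted from singlets with contrast at most $\kappa$ are exactly those of this form with $\tau$ rotationally invariant.*

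Since $\mathcal D_r\mathcal D_{r'}=\mathcal D_{rr'}$, we may take the contrast equal to $\kappa$ in proving Eq. (3). The case $\kappa=\infty$ is trivial. The case $\kappa=1$ gives $\Gamma\propto\mathbb 1$ by Wick's theorem. We thus assume $\lambda_->0$ and $\Delta\equiv\lambda_+-\lambda_->0$.

Equation (1) makes sense with any $n$ vectors in place of the $\phi_i$. Split each annihilation operator into its core, active and virtual parts. The virtual parts give zero. Each remaining term is, up to a sign, an expectation value in the active state times one in the filled core, and Wick's theorem expresses the latter through $G^-$. Hence $\Gamma$ depends on the vectors only through their active components and the Gram matrix of their core components. In particular, core and virtual orbitals can be added freely.

Choose vectors $\chi_i$ with

- active components equal to those of $\phi_i/\sqrt\Delta$,
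- core components with Gram matrix $(G^--\lambda_-)/\Delta\ge0$,
- virtual components with Gram matrix $(\lambda_+-G^+)/\Delta\ge0$.

The active components have Gram matrix $(G^+-G^-)/\Delta$, so the $\chi_i$ are orthonormal. Add $n$ further core orbitals $e_i$, orthogonal to all the $\chi_j$. The mutually orthogonal vectors $\sqrt{\lambda_-}\,e_i+\sqrt\Delta\,\chi_i$ then give the same $\Gamma$ as the $\phi_i$. Terms that change the occupation of $e_i$ have zero expectation value, and therefore

$$\Gamma_{\boldsymbol\sigma,\boldsymbol\sigma'}=\lambda_-^n\Big\langle\prod_{i=1}^n\big[\delta_{\sigma_i\sigma_i'}+(\kappa-1)\,\hat a^\dagger_{i,\sigma_i'}\hat a_{i,\sigma_i}\big]\Big\rangle, \tag{4}$$

where $\hat a_{i,\sigma}$ refers to $\chi_i$.

Each factor conserves the occupation of $\chi_i$, so $\Gamma$ is a sum over occupation vectors. If $\chi_i$ is empty or doubly occupied, its factor is a positive multiple of $\mathbb 1=\mathcal D_r(\mathbb 1)$. If it is singly occupied, the factor acts on its spin as

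$$X\mapsto{\rm Tr}(X)\,\mathbb 1+(\kappa-1)X=(\kappa+1)\,\mathcal D_r(X).$$

This proves Eq. (3). If $|\Psi\rangle$ is a singlet, $\rho$ is rotationally invariant, and $\tau$ can be replaced by its average over rotations.

Conversely, let $\tau$ be rotationally invariant. Take $n$ two-spin singlets and apply $\sqrt\tau$ to their first members. The result is a singlet of $2n$ spins that purifies $\tau$. Place it in singly occupied orbitals $\chi_1,\dots,\chi_{2n}$, add $n$ core orbitals $e_i$, and set $\phi_i=\kappa^{-1/2}e_i+(1-1/\kappa)^{1/2}\chi_i$. The contrast is $\kappa$, and Eq. (4) gives Eq. (3).

## III. Number of unentangled spins

A spin is *unentangled* in a pure state if the state factorizes between that spin and all the others. Let $\nu(\rho)$ be the largest $k$ such that $\rho$ is a mixture of pure states, each with at least $k$ unentangled spins (see also Ref. [12]). Full separability means $\nu=n$, and $\nu\ge1$ excludes GME. We set

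$$x=\frac{3}{2\kappa-1}. \tag{5}$$

### A. The effect of the doubly occupied orbitals

**Result 2.** *For any $N$-electron state and any $n$,*

$$\nu(\rho)\ge\min\{n,\lfloor nx\rfloor\}. \tag{6}$$

*In particular, $\rho$ is fully separable if $\kappa\le2$, and has no GME if $\kappa\le(3n+1)/2$.*

By Result 1 it suffices to consider Eq. (3) with $\kappa\ge2$, that is, $x\le1$. Let $\mathcal N(X)=\frac13\sum_a\hat\sigma^aX\hat\sigma^a$, where the $\hat\sigma^a$ are the Pauli matrices. The identity $2\,{\rm Tr}(X)\mathbb 1=X+3\mathcal N(X)$ gives $\mathcal D_r\propto1+x\mathcal N$.

Let $\pi_{a\pm}$ be the eigenprojectors of $\hat\sigma^a$. Evaluating both sides on $\mathbb 1$ and on the Pauli matrices shows that

$$\mathcal N(X)=\frac13\sum_{a,\pm}{\rm Tr}(\pi_{a\pm}X)\,\pi_{a\mp},\qquad (1+\mathcal N)(X)=\frac23\sum_{a,\pm}{\rm Tr}(\pi_{a\pm}X)\,\pi_{a\pm}. \tag{7}$$

Both maps measure the spin and prepare a new pure state [13], so they leave it unentangled.

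Fix an integer $k\le nx$. The polynomials $z^l(1+z)^{k-l}$, with $0\le l\le k$, form a basis of the polynomials of degree at most $k$. Hence

$$(1+xz)^n=\sum_{l=0}^kc_l\,z^l(1+z)^{k-l}+\sum_{l=k+1}^n\binom nl x^lz^l \tag{8}$$

for suitable $c_l$. Dividing by $(1+z)^k$ and setting $y=z/(1+z)$ identifies the $c_l$ as the first Taylor coefficients of

$$\frac{[1-(1-x)y]^n}{(1-y)^{n-k}}=\exp\sum_{j\ge1}\big[n-k-n(1-x)^j\big]\frac{y^j}{j}. \tag{9}$$

Since $n(1-x)^j\le n(1-x)\le n-k$, all the $c_l$ are nonnegative.

A symmetric polynomial that is affine in each of $z_1,\dots,z_n$ is determined by its values at $z_1=\dots=z_n$. Equation (8) therefore expresses $\prod_i(1+xz_i)$ as a nonnegative combination of symmetrized products

$$\prod_{i\in J}z_i\prod_{i\in K}(1+z_i),\qquad J\cap K=\emptyset,\quad|J|+|K|\ge k.$$

Now replace the $z_i$ by the commuting maps $\mathcal N_i$, and apply the result to $\tau$. By Eq. (7), every term leaves at least $k$ spins unentangled. This proves Eq. (6).

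For a general locally depolarized state, the argument gives $k$ unentangled qubits whenever $r\le(3n-k)/(3n+3k)$. For $n=3$ and $4$, GME is thus excluded up to $r=2/3$ and $11/15$, compared with $0.650$ and $0.715$ in Ref. [10]. For the full separability of three and four qubits, the numerical values of Ref. [10] remain slightly better.

### B. Optimality under rotational invariance

**Result 3.** *Fix $2<\kappa<\infty$. For every sufficiently large even $n$, there is a fermionic singlet with contrast $\kappa$ whose extracted state satisfies*

$$\nu(\rho)<\left(n+\tfrac32\right)x. \tag{10}$$

*The bound (6) is thus attained to within two spins, and $\kappa=2$ is the largest contrast that enforces full separability for all $n$.*

If spin $i$ is unentangled in $|\Phi\rangle$, then

$$3\mathcal N_i(|\Phi\rangle\langle\Phi|)=|\Phi\rangle\langle\Phi|+2|\Phi'\rangle\langle\Phi'|,$$

where $|\Phi'\rangle$ has that spin reversed. For any other spin, the left-hand side is still positive semidefinite. Consequently every state satisfies

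$$3\sum_{i=1}^n\mathcal N_i(\rho)\ge\nu(\rho)\,\rho. \tag{11}$$

Take $\tau=|\psi\rangle\langle\psi|$ in Result 1, with $|\psi\rangle$ an $n$-spin singlet, and define

$$Z(x)=\langle\psi|\Big[\prod_i(1+x\mathcal N_i)(\tau)\Big]|\psi\rangle=\sum_{O}\Big(\frac x3\Big)^{w(O)}\langle\psi|O|\psi\rangle^2. \tag{12}$$

Here $O$ runs over the Pauli strings, and $w(O)$ counts their nontrivial factors. The function $Z$ is a Shor–Laflamme weight enumerator [14].

From $3\mathcal N^2=1+2\mathcal N$ we obtain

$$3\mathcal N(1+x\mathcal N)=x(1+x\mathcal N)+(3-x)(1+x)\,\mathcal N.$$

The expectation value of Eq. (11) in $|\psi\rangle$ then reads

$$[\nu(\rho)-nx]\,Z(x)\le(3-x)(1+x)\,Z'(x). \tag{13}$$

We replace $\nu(\rho)$ by its minimum $\nu_{\min}$ over $|\psi\rangle$, and average uniformly over the singlets. Appendix A shows that, for $x<1$, the average satisfies $\bar Z'/\bar Z\to3x/(9-x^2)$ as $n\to\infty$. Hence

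$$\limsup_{n\to\infty}\,(\nu_{\min}-nx)\le\frac{3x(1+x)}{3+x}<\frac{3x}{2},$$

which proves Eq. (10). For large $n$ its right-hand side is smaller than $n$, so $\rho$ is entangled.

### C. Comparison with the spin-squeezing inequalities

For rotationally invariant states, the spin-squeezing inequalities [15] reduce to $\langle\mathbf S^2\rangle\ge n/2$ [8]. Equation (3) gives

$$\langle\mathbf S^2\rangle_\rho=r^2\langle\mathbf S^2\rangle_\tau+\tfrac34n(1-r^2).$$

A violation therefore requires $r^2>1/3$, that is, $\kappa>2+\sqrt3$. Throughout the range $2<\kappa\le2+\sqrt3$, entangled states can be extracted, and these inequalities detect none of them.

## IV. Single Slater determinants

### A. General properties

For a closed-shell determinant, Wick's theorem gives

$$\Gamma_{\boldsymbol\sigma,\boldsymbol\sigma'}=\det\big[G_{ij}\delta_{\sigma_i\sigma_j'}\big],\qquad \Gamma=\sum_{\pi}{\rm sgn}(\pi)\prod_iG_{i\pi(i)}\,P_\pi, \tag{14}$$

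where $P_\pi$ permutes the spins. Label a basis state by its set $I$ of up spins, with complement $\bar I$. The nonzero elements have $|I|=|J|$ and read

$$\langle I|\Gamma|J\rangle=s_Is_J\det G_{IJ}\det G_{\bar I\bar J}, \tag{15}$$

where $s_I$ is the sign of the permutation that lists $I$ before $\bar I$.

The state $\rho$ is unchanged under $G\to DGD$, with $D$ positive and diagonal. Every matrix $0\le G\le1$ is realized by a determinant, since the $\phi_i$ can be given core and virtual components with Gram matrices $G$ and $1-G$. We can thus ignore the normalization of $G$.

*Example: independent pairs.* For even $n$, let

$$G_0=\bigoplus_{j=1}^{n/2}\begin{pmatrix}1&r\\r&1\end{pmatrix},\qquad\Gamma_0=\bigotimes_{j=1}^{n/2}(1-r^2P_{2j-1,2j}). \tag{16}$$

The contrast is $\kappa$. Each pair is in a Werner state, which is entangled exactly when $r^2>1/2$ [3,4], that is, when $\kappa>3+2\sqrt2$. The expectation value of Eq. (11) in the product of the pair singlets gives

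$$\nu\le3n\,\frac{1-r^2}{1+r^2}=\frac{6n\kappa}{\kappa^2+1}<4nx.$$

Even for determinants, the coefficient $x$ in Eq. (6) is therefore optimal to within a factor of four.

### B. Distillable and bound entanglement

**Result 4.** *For a closed-shell determinant with $\kappa\le3+2\sqrt2$, each spin is separable from the remaining ones, and $n$ separate parties cannot distill any entanglement. For every $n\ge2$, this fails at any larger $\kappa$. For every $n\ge4$, some of these undistillable states are entangled.*

We first show that spin $i$ is separable from the others if

$$G_{ii}\,(G^{-1})_{ii}\le2. \tag{17}$$

Increasing $G_{ii}$ slightly makes the inequality strict. Since the separable states form a closed set, it suffices to treat that case.

Let $t=1/(G^{-1})_{ii}$, and let $E_{ii}$ be the diagonal matrix unit. The Schur complement formula gives $G-tE_{ii}\ge0$. Choose $D_{ii}=t^{-1/2}$ and $D_{jj}=\epsilon$ for $j\ne i$. The matrix $G'=D(G-tE_{ii})D$ has $G'_{ii}<1$, so $0\le G'\le1$ for small $\epsilon$.

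Realize $G'$ with orthonormal modes $\chi_j$, and replace $\chi_i$ by $\chi_i+e_i$, where $e_i$ is an extra core orbital. The Gram matrix of the core components becomes $G'+E_{ii}=DGD$. As in Eq. (4), $\Gamma$ is then a sum of positive terms in which spin $i$ is either maximally mixed or acted on by $\mathcal D_{1/3}\propto1+\mathcal N$. Equation (7) proves the claim.

The Kantorovich inequality [16] gives $G_{ii}(G^{-1})_{ii}\le(\kappa+1)^2/4\kappa$, so Eq. (17) holds for all $i$ when $\kappa\le3+2\sqrt2$. Separability across these $n$ cuts survives tensor powers, local operations and classical communication. Every entangled pure state is entangled across one of them, so none can be distilled.

For larger $\kappa$, take one pair of Eq. (16) and $n-2$ uncorrelated modes with $G_{jj}=1$. The pair is an entangled two-qubit state, and all such states are distillable [17].

*Example: four bound entangled spins.* Let $U$ be the $2\times2$ rotation by $\pi/4$, and take

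$$G=\begin{pmatrix}\mathbb 1&rU\\rU^T&\mathbb 1\end{pmatrix},\qquad r^2=\tfrac12.$$

The contrast is $3+2\sqrt2$, and Eq. (14) gives

$$\Gamma=1-\tfrac14(P_{13}+P_{14}+P_{23}+P_{24})+\tfrac1{16}(1+P_{12})(1+P_{34})P_{13}P_{24}. \tag{18}$$

When both pairs $(1,2)$ and $(3,4)$ are triplets, the eigenvalues are $7/4$, $3/4$ and $1/4$ for total spin $S=0,1,2$. On the other seven states the eigenvalue is $1/2$.

Let $p_t$ be the probability that both pairs are triplets, and $p_0$ the probability that in addition $S=0$. We find

$$p_t=\tfrac35,\qquad p_0=\tfrac15,\qquad\langle\mathbf S^2\rangle=\tfrac{72}{35}. \tag{19}$$

For a pure product state, let $\alpha$ and $\beta$ be the triplet components of the two pairs, which never vanish. Then $p_t=\|\alpha\|^2\|\beta\|^2$ and $3p_0=|\langle\tilde\alpha|\beta\rangle|^2$, where $\tilde\alpha$ is the time reverse of $\alpha$. Thus $3p_0\le p_t$, with equality only if $\beta\propto\tilde\alpha$.

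A symmetrized product of two spinors determines them up to order and scale. Equality therefore requires the Bloch vectors of one pair to be opposite to those of the other. In that case $\langle\mathbf S^2\rangle=2+|\langle\mathbf S\rangle|^2=2$.

The state (18) has $3p_0=p_t$. If it were fully separable, all its product components would satisfy this equality, and $\langle\mathbf S^2\rangle$ would equal $2$, contrary to Eq. (19). The state is thus entangled, and remains so for slightly smaller $r$. Adding uncorrelated modes covers $n>4$.

### C. Threshold for genuine multipartite entanglement

**Result 5.** *Let $\kappa_n$ be the infimum of the contrasts at which a closed-shell determinant yields genuine $n$-partite entanglement. For even $n$,*

$$\tfrac12(3n+1)\le\kappa_n\le28\,n. \tag{20}$$

The lower bound is Result 2. For the upper bound, take $G=LG_0L^T$, where $L$ rotates each *link* $(2j,2j+1)$ by $\pi/4$ and leaves modes $1$ and $n$ unchanged. This matrix has the same contrast as $G_0$.

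Let $|\psi\rangle$ be the normalized state obtained from the product of singlets on the pairs $(2j-1,2j)$ by projecting every link on its triplet. It is an Affleck–Kennedy–Lieb–Tasaki chain with spin-1/2 ends [18]. The construction is a fermionic counterpart of the optical scheme of Ref. [19].

Appendix B shows that

$$\langle\psi|\rho|\psi\rangle>1-7n/\kappa, \tag{21}$$

and that no biseparable state has a fidelity with $|\psi\rangle$ above $3/4$. Hence $\rho$ has GME for $\kappa\ge28n$.

### D. Complete extraction

When all the electrons are extracted ($n=N$), the matrix $G$ has rank at most $n/2$ and $\kappa=\infty$. In this case GME can be decided exactly. Write $G=V^\dagger V$, with $V$ of size $(n/2)\times n$, and let ${\rm rk}\,\mathcal A$ be the rank of the columns in a set $\mathcal A$.

**Result 6.** *The operator $\Gamma$ is nonzero and has GME if and only if ${\rm rk}\,\mathcal A>|\mathcal A|/2$ for every nonempty proper subset $\mathcal A$ of the modes.*

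By Eq. (15), $\Gamma=|\psi\rangle\langle\psi|$, where $|\psi\rangle$ has amplitudes $s_I(\det V_I\det V_{\bar I})^*$ with $|I|=n/2$.

If ${\rm rk}\,\mathcal A<|\mathcal A|/2$, all the amplitudes vanish. If equality holds, only the sets with $|I\cap\mathcal A|=|\mathcal A|/2$ contribute. List $\mathcal A$ first, and choose a basis in which its columns span the first $|\mathcal A|/2$ coordinates. Both determinants are then block triangular, and $|\psi\rangle$ factorizes between $\mathcal A$ and its complement.

For the converse we use Edmonds' theorem [20]: the convex hull of the common bases of two matroids is the intersection of their base polytopes. Apply it to the column matroid of $V$ and to its dual. The convex hull of the indicator vectors of the sets $I$ with nonzero amplitude then consists of all $y\in[0,1]^n$ such that

$$\sum_iy_i=\frac n2,\qquad|\mathcal A|-{\rm rk}\,\mathcal A\le\sum_{i\in\mathcal A}y_i\le{\rm rk}\,\mathcal A\quad\text{for all }\mathcal A.$$

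Under the hypothesis, the point $y_i=1/2$ satisfies these inequalities strictly for every nonempty proper $\mathcal A$. The hull thus has dimension $n-1$, and $|I\cap\mathcal A|$ is not constant for any such $\mathcal A$. A product vector with a definite total spin projection has a definite projection in each factor. Hence $|\psi\rangle$ is not a product across any cut.

*Example: the Fourier transform.* Let $V_{lj}\propto e^{2\pi ilj/n}$, with $l$ in a set $\mathcal L\subset\mathbb Z_n$ of size $n/2$. This case was examined numerically for $n\le10$ in Ref. [7]. *For every even $n$, the extracted state has GME if and only if no nontrivial cyclic shift leaves $\mathcal L$ invariant.*

Indeed, $f(\mathcal A)=2\,{\rm rk}\,\mathcal A-|\mathcal A|$ is submodular and shift invariant, so its minimizers are closed under unions, intersections and shifts. The shifts of a nonempty minimizer cover $\mathbb Z_n$, whence $\min f=f(\mathbb Z_n)=0$. A smallest nonempty minimizer, shifted to contain $0$, coincides with each of its shifts that it meets. It is therefore a subgroup.

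The rank of the subgroup of order $h$ is the number of residues of $\mathcal L$ modulo $h$. This equals $h/2$ exactly when $\mathcal L+h=\mathcal L$. Result 6 now gives the claim.

### E. Finite temperature

Equation (14) also holds for grand-canonical states of noninteracting electrons with a spin-independent Hamiltonian. There $G$ is the Fermi function of the one-particle Hamiltonian, restricted to the extraction modes. If the one-particle spectrum has width $W$, then $\kappa\le e^{W/k_BT}$.

It follows that no entanglement can be extracted for $k_BT\ge W/\ln2$, whatever the number and shape of the modes. A size-independent temperature of this kind is known for local spin Hamiltonians [21], while here no locality is needed. Likewise, no distillable entanglement can be extracted for $k_BT\ge W/\ln(3+2\sqrt2)$.

The matrices $G_0$ and $LG_0L^T$ arise from two flat bands, for which $\kappa\to e^{W/k_BT}$ in the dilute limit. The distillability temperature is therefore exact. By Eq. (20), the supremum $T_n$ of the temperatures compatible with genuine $n$-partite entanglement satisfies, for even $n$,

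$$\frac{W}{\ln(28n)}\le k_BT_n\le\frac{W}{\ln[(3n+1)/2]}. \tag{22}$$

Thus $k_BT_n\sim W/\ln n$, including the prefactor.

## V. Implications for the Fermi gas

For electrons extracted at positions $\mathbf R_i$ from a three-dimensional gas at zero temperature, Eq. (14) holds with

$$G_{ij}=\frac{3}{4\pi}\int_{|\mathbf q|\le k_F}e^{i\mathbf q\cdot(\mathbf R_i-\mathbf R_j)}\,d^3q. \tag{23}$$

**Result 7.** *(a) For any $n\ge2$, take distinct collinear points with coordinates $\epsilon t_1,\dots,\epsilon t_n$. The extracted state has GME for all sufficiently small $\epsilon>0$. (b) For any $n$ and any geometry, the extracted state is fully separable if all the distances are at least $64/k_F$.*

To prove (a), let $|I|=|J|=u$, and let $q_a$ be the momentum components along the line. The continuous Cauchy–Binet formula gives

$$\det G_{IJ}\propto\int\det[e^{i\epsilon q_at_i}]_{i\in I}\;\det[e^{-i\epsilon q_at_j}]_{j\in J}\prod_{a=1}^ud^3q_a.$$

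To leading order, the first determinant is a nonzero constant times $\epsilon^{u(u-1)/2}v(q)\,v(t_I)$, where $v$ denotes the Vandermonde product. Therefore

$$\det G_{IJ}=C_u\,\epsilon^{u(u-1)}\,[v(t_I)v(t_J)+O(\epsilon)],\qquad C_u>0.$$

In Eq. (15), the total exponent $u(u-1)+(n-u)(n-u-1)$ is smallest for $|u-n/2|\le1/2$. As $\epsilon\to0$, the state $\rho$ thus tends to a state supported on the vectors

$$|\psi_M\rangle=\sum_{|I|=n/2+M}s_I\,v(t_I)\,v(t_{\bar I})\,|I\rangle, \tag{24}$$

with $M=0$ for even $n$ and $M=\pm1/2$ for odd $n$. For even $n$ this is a Jastrow state of the kind studied in Ref. [22].

All the amplitudes in Eq. (24) are nonzero. No proper subsystem therefore has a definite spin projection, and $|\psi_M\rangle$ is not a product across any cut. For odd $n$, the support is rotationally invariant and forms a spin doublet, so each of its vectors is a multiple of a rotated $|\psi_{1/2}\rangle$.

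In both cases the support contains no vector that factorizes across a cut, and the limiting state has GME. Since the biseparable states form a closed set, (a) follows.

Appendix C shows that $\kappa<2$ under the hypothesis of (b), and Result 2 completes the proof. The constant $64$ is not optimized. Its independence of $n$ does not follow from summing the correlations, because $G_{ij}$ decays only as the inverse square of the distance.

## VI. Conclusions

The doubly occupied orbitals of a fermionic state act on the extracted spins as a local depolarizing channel. At a given contrast, this and rotational invariance are the only constraints on the states extracted from singlets. The resulting bound on the number of unentangled spins holds for all $n$, and is optimal to within two spins for large even $n$. For determinants we have obtained the exact distillability threshold, the scaling of the GME threshold, and an exact GME criterion for complete extraction. For the Fermi gas we have established GME of every order.

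Some questions remain open. The states used in Result 3 are singlets, but need not be closed-shell in the narrower sense of Ref. [8], where we have shown optimality only to within a factor of four. For determinants, the largest contrast that enforces full separability for all $n$ lies in $[2,3+2\sqrt2)$, and we have not determined its value or the constant in Eq. (20). Finally, Result 2 gives no information when $G^-$ is singular, as happens for correlated states without core orbitals.

## Appendix A: Average over singlet states

Let $P_0$ project on the singlet subspace, which has dimension

$$d=\frac{1}{n/2+1}\binom{n}{n/2}\ge\frac{2^n}{(n+1)^2}.$$

For a uniformly random singlet, the average of $\langle\psi|O|\psi\rangle^2$ is $[({\rm Tr}P_0O)^2+{\rm Tr}(P_0OP_0O)]/[d(d+1)]$. Hence $\bar Z=\frac{d}{d+1}(Z_1+Z_2)$, where

$$Z_1=\sum_O\Big(\frac x3\Big)^{w(O)}\frac{({\rm Tr}P_0O)^2}{d^2},\qquad Z_2=\sum_O\Big(\frac x3\Big)^{w(O)}\frac{{\rm Tr}(P_0OP_0O)}{d^2}.$$

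Since $0\le{\rm Tr}(P_0OP_0O)\le d$, we have $0\le Z_2\le(1+x)^n/d$ and $0\le Z_2'\le n(1+x)^{n-1}/d$. Both tend to zero for $x<1$.

The projector $P_0$ is the average of $(u_0+i\mathbf u\cdot\hat{\boldsymbol\sigma})^{\otimes n}$ over unit four-vectors $(u_0,\mathbf u)$. With two independent such vectors,

$$Z_1=\frac{\mathbb E\,(u_0v_0+\frac x3\mathbf u\cdot\mathbf v)^n}{(\mathbb E\,u_0^n)^2}=\sum_{j=0}^{n/2}b_j\Big(\frac x3\Big)^{2j}.$$

The angle $\theta$ between $\mathbf u$ and $\mathbf v$ satisfies $\mathbb E\cos^{2j}\theta=1/(2j+1)$, and $u_0^2$ has the beta distribution with parameters $(1/2,3/2)$. Therefore

$$b_j=\binom n{2j}\frac1{2j+1}\prod_{l=0}^{j-1}\Big(\frac{2l+3}{n-2l-1}\Big)^2=\prod_{l=0}^{j-1}\frac{2l+3}{2l+2}\cdot\frac{n-2l}{n-2l-1}.$$

Each factor in the last product is at most $3$, so $b_j\le3^j$. By dominated convergence, $Z_1\to(1-x^2/9)^{-3/2}$, and its derivative converges likewise. It follows that $\bar Z'/\bar Z\to3x/(9-x^2)$.

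## Appendix B: Fidelity of the valence-bond chain

Set $m=n/2$ and $\eta=1-r^2<4/\kappa$. Let $\Lambda(G)$ be the Fock-space operator that applies $G$ to the orbital of every electron. Let $\Pi$ project on the states with one electron per mode. Equation (14) states that $\Gamma=\Pi\Lambda(G)\Pi$. Moreover, $\Lambda(LG_0L^T)=\Lambda(L)\Lambda(G_0)\Lambda(L)^\dagger$.

### 1. Overlap

The rotation of a link leaves its triplets unchanged, so $\Lambda(L)^\dagger|\psi\rangle=|\psi\rangle$. Successive partial traces along the chain show that $|\psi\rangle$ has squared overlap $(3/4)^{m-1}$ with the product of the pair singlets. That product is an eigenvector of $\Gamma_0\ge0$ with eigenvalue $(2-\eta)^m$. Hence

$$\langle\psi|\Gamma|\psi\rangle=\langle\psi|\Gamma_0|\psi\rangle\ge(2-\eta)^m(3/4)^{m-1}. \tag{B1}$$

### 2. Trace

We have ${\rm Tr}\,\Gamma={\rm Tr}[\Pi'\Lambda(G_0)]$, where $\Pi'=\Lambda(L)^\dagger\Pi\Lambda(L)$. On each link, $\Pi'$ projects on the triplet and on $(|2,0\rangle-|0,2\rangle)/\sqrt2$, where the entries are mode occupations. The terms $|2,0\rangle\langle0,2|$ and their adjoints do not contribute, because all the other factors conserve the charge on either side of the link.

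Each link therefore has occupations $(1+q,1-q)$, with $q=0,\pm1$, and we set $q=0$ at both ends of the chain. By rotational invariance, each successive partial trace is a multiple of the identity. A link contributes its trace divided by the dimensions of its two mode spaces, namely $w_0=3/4$ or $w_\pm=1/2$.

A pair with occupations $(a,b)$ contributes the trace of the corresponding block of $\Lambda(G_0)$. This is the coefficient of $s^at^b$ in $(1+s+t+\eta st)^2$. As the total charge is $2m$, we may multiply it by $\eta^{(2-a-b)/2}$. The weights of a pair lying between links $q$ and $q'$ become

$$K_{00}=2+2\eta,\qquad K_{0\pm}=K_{\pm0}=2\sqrt\eta,\qquad K_{\pm\pm}=1,\qquad K_{\pm\mp}=\eta.$$

With $\mathcal T_{qq'}=K_{qq'}w_{q'}$, we obtain ${\rm Tr}\,\Gamma=\frac43(\mathcal T^m)_{00}$.

The vector $\xi$ with $\xi_0=1$ and $\xi_\pm=\frac32\sqrt\eta$ satisfies

$$(\mathcal T\xi)_0=\tfrac32(1+3\eta),\qquad(\mathcal T\xi)_\pm=\tfrac12(3+\eta)\,\xi_\pm.$$

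Thus $\mathcal T\xi\le\frac32(1+3\eta)\xi$ componentwise, and ${\rm Tr}\,\Gamma\le\frac43[\frac32(1+3\eta)]^m$. Together with Eq. (B1) and Bernoulli's inequality, this gives

$$\langle\psi|\rho|\psi\rangle\ge\Big(\frac{1-\eta/2}{1+3\eta}\Big)^m\ge1-\tfrac72m\eta>1-\frac{7n}\kappa.$$

### 3. Biseparable states

It suffices to show that the largest squared Schmidt coefficient of $|\psi\rangle$ is at most $3/4$ across every cut. Suppose it exceeds $1/2$. It is then nondegenerate, and its Schmidt vectors $|\alpha\rangle$ and $|\beta\rangle$ are singlets by rotational invariance.

If the cut splits a link, the two spins of that link are maximally mixed in $|\alpha\rangle|\beta\rangle$. They form a triplet with probability $3/4$ there, and with certainty in $|\psi\rangle$. The squared overlap is thus at most $3/4$.

Otherwise, the cut separates two adjacent units, each of which is a link (spin 1) or an end mode (spin 1/2). In $|\psi\rangle$ these units share a singlet bond, and never have maximal total spin. In $|\alpha\rangle|\beta\rangle$ they are uncorrelated and maximally mixed within their multiplets, so they have maximal total spin with probability at least $5/9$. The squared overlap is then at most $4/9$.

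## Appendix C: Contrast in the Fermi gas

We use a band-limited kernel, in the manner of Ingham [23]. Assume that all the distances $R_{ij}$ are at least $\delta$. For a unit vector $(a_j)$, define

$$F(k)=\frac3{4\pi}\int_{|\mathbf q|\le k}\Big|\sum_ja_je^{-i\mathbf q\cdot\mathbf R_j}\Big|^2d^3q=k^3+3\sum_{i\ne j}a_i^*a_j\,\frac{\sin kR_{ij}-kR_{ij}\cos kR_{ij}}{R_{ij}^3}. \tag{C1}$$

Then $F(k_F)=a^\dagger Ga$. The right-hand side is an odd, nondecreasing function on the whole real line.

Let $g(y)=\cos^2(\pi y/\delta)$ for $|y|\le\delta/2$, and zero elsewhere. Let $X$ be a random variable with density proportional to $|\hat g|^2$, where $\hat g$ is the Fourier transform of $g$. The variable $X$ is symmetric, and Parseval's identity applied to $g'$ and $g''$ gives

$$\mathbb EX^2=s^2,\qquad\mathbb EX^4=3s^4,\qquad s=\frac{2\pi}{\sqrt3\,\delta}.$$

The characteristic function of $X$ is the normalized autocorrelation of $g$. Hence $\mathbb E[X^le^{iXy}]=0$ for $l\le2$ and $|y|\ge\delta$.

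For $Y=X\pm s$, the monotonicity of $F$ implies $\mathbb E\{Y[F(k_F+Y)-F(k_F)]\}\ge0$. The oscillating terms of $F(k_F+Y)$ average to zero, which leaves

$$\pm sF(k_F)\le\mathbb E[Y(k_F+Y)^3]=\pm s\big[(k_F\pm2s)^3\pm2s^3\big].$$

All the eigenvalues of $G$ therefore lie between $(k_F-2s)^3-2s^3$ and $(k_F+2s)^3+2s^3$. For $k_F\delta\ge64$ we have $s/k_F<0.057$, and $\kappa<1.383/0.695<2$.
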